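# Embeddings of $\mathbf{RP}^{2^r+3}$ and $\mathbf{RP}^{2^r+4}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Euclidean embedding dimension of real projective $m$-space when $m=2^r+3$ or $m=2^r+4$ and $r\ge3$. In both cases it is $2m-5$. In particular it is $17$ for $\mathbf{RP}^{11}$ and $19$ for $\mathbf{RP}^{12}$. We compute the primary obstruction in a twisted cobordism group of the dihedral group. For $\mathbf{RP}^{12}$, which lies outside the metastable range, we also evaluate Munson's secondary obstruction, a count of collinear triples.

## 1. Introduction

Let $e(m)$ be the least $n$ such that $P^m=\mathbf{RP}^m$ embeds smoothly in $\mathbf R^n$. The problem of finding $e(m)$ goes back to Hopf. An embedding of $M$ in $\mathbf R^n$ gives a $\Sigma_2$-equivariant map from the space of pairs of distinct points of $M$ to $S^{n-1}$, and Haefliger proved a converse.

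**Theorem 1** [Ha]. *Let $M^m$ be closed and $2n\ge3m+3$. If such an equivariant map exists, then $M$ embeds in $\mathbf R^n$.*

Even in this range it is hard to decide whether the map exists. One classical result is the following.

**Theorem 2** [Le, Ma]. *$P^{2^r+1}$ does not embed in $\mathbf R^{2^{r+1}}$.*

The values $e(2^r+\delta)$ are known for $\delta\le2$ and $r\ge3$; see [GL, DGL]. For the next two values of $\delta$ the problem is open already when $r=3$. The bounds recorded by González [Go, Table 1] are
$$17\le e(11)\le18,\qquad 18\le e(12)\le21 .$$
He observes that these cases may lie outside the range of Theorem 1, and proposes attacking them with the secondary obstruction of Munson [Mu], which is complete when $3n\ge4m+5$. We settle both cases, together with the families they begin.

**Theorem 3.** *Let $q=2^r$ with $r\ge3$. Then $e(q+3)=2q+1$ and $e(q+4)=2q+3$. The lower bounds also hold for topological embeddings.*

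**Corollary 4.** $e(11)=17$ *and* $e(12)=19$.

The lower bounds come from the absence of equivariant maps. By [GL], the numbers in Theorem 3 are therefore also the reduced symmetric topological complexities of these spaces. Thomas [Th] studied embeddings in $\mathbf R^{2m-6}$ in the metastable range, and we do not claim that the lower bounds are new for $r\ge4$.

Section 3 embeds $P^{q+3}$ as a circle bundle inside the normal bundle of a complex projective space. Using bundles over $\mathbf{HP}^j$ in this way goes back to Sanderson's immersions [Sa], and using spin representations to study embeddings is an idea found in [FS]. Section 4 cones off this embedding to compute the primary obstruction for $P^{q+4}$. Section 5 treats $P^{12}$. There we show that an odd number of collinear triples could be cancelled by adding handles, and that the resulting embedding would contradict a relation among cohomology operations.

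### 1.1. Conventions

Throughout, $q=2^r\ge8$ and $j=q/4$. Cohomology has $\mathbf Z/2$ coefficients unless stated otherwise. We write $\xi$ for the Hopf line bundle and $t=w_1(\xi)$. Thom spectra are normalized so that the Thom class has degree $0$. Homotopy groups of Stiefel manifolds and orthogonal groups are taken from [Pa, HM, Mi]. We use that $\widetilde{KO}(P^m)$ is cyclic on $1-\xi$, of order $2^{\varphi(m)}$, where $\varphi(m)$ counts the $i\in[1,m]$ with $i\equiv0,1,2,4\pmod 8$.

## 2. Preliminary material

### 2.1. The primary obstruction

Let $V$ be a bundle of rank $n$ over a closed $d$-manifold $X$. The zero set of a generic section defines a twisted cobordism class $\chi(V)$, which lies in $\pi_{d-n}$ of the Thom spectrum of $V-TX$. It is dual to the stable cohomotopy Euler class. We use three standard facts [Cr, Ko].

- If $d\le2n-3$, then $\chi(V)=0$ if and only if $V$ has a nowhere zero section.
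- The class $\chi(V\oplus V')$ is obtained from $\chi(V)$ by *cutting* with a generic section of $V'$.
- If a section vanishes cleanly along $i:\Sigma\subset X$ with cokernel bundle $K$, then $\chi(V)=i_*\chi(K)$.

Let $D$ be the group of signed $2\times2$ permutation matrices and $\rho$ its defining representation. Let $\sigma$ be the sign of the underlying permutation, and $\tau$ the product of the nonzero entries. With $x=w_1(\sigma)$, $y=w_1(\tau)$ and $w=w_2(\rho)$,
$$H^*(BD)=\mathbf Z/2[x,y,w]/(xy),\qquad w_1(\rho)=x+y,\qquad Sq^1w=(x+y)w .$$

The space of unordered pairs of distinct points of $P^m$ deformation retracts to the closed manifold $B_m=V_{m+1,2}/D$ of orthogonal pairs [Hn]. Equivariant maps to $S^{n-1}$ thus correspond to nowhere zero sections of $n\sigma$ over $B_m$. We have $TB_m\oplus1\oplus\sigma\oplus\tau\cong(m+1)\rho$, and $B_m\to BD$ is $(m-1)$-connected. So in the degrees we need, the primary obstruction is
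$$\chi_{m,n}=\chi(n\sigma)\in\pi_{2m-1-n}(T_{m,n}),$$
where $T_{m,n}$ is the Thom spectrum of $(n+1)\sigma+\tau-(m+1)\rho$ over $BD$. The last coordinates of a frame form a section of $\rho$ with zero set $B_{m-1}$. Hence cutting $\chi_{m,n}$ by $\rho$ gives $\chi_{m-1,n}$.

**Lemma 5.** *Suppose $g$ embeds $P^{m-1}$ in $\mathbf R^{n-1}$ with normal bundle $\nu$. Then $\chi_{m,n}=i_*\chi(\nu\otimes\xi)$ for an inclusion $i:P^{m-1}\to B_m$ with $i^*x=t$ and $i^*y=i^*w=0$.*

*Proof.* For a unit vector $(v,s)\in\mathbf R^m\times\mathbf R$ put $G[v:s]=(|v|\,g[v],s^2)$. The section $G(a)-G(b)$ of $n\sigma$ vanishes exactly on the orthogonal pairs $\{[v:1],[v:-1]\}$ with $|v|=1$. These form a copy of $P^{m-1}$.

Along it, the image of the derivative is spanned by the image of $dg$ and one vector with nonzero last coordinate. So the zero set is clean, with cokernel $\nu\otimes\sigma$. Replacing $v$ by $-v$ changes the frame $(a,b)$ to $(-b,-a)$. Hence $\sigma,\tau,\rho$ restrict to $\xi,1,1\oplus\xi$. ∎

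### 2.2. The secondary obstruction

A smooth map $F:M\times M\to\mathbf R^n$ is *isovariant* if $F(b,a)=-F(a,b)$, if $F$ is nonzero off the diagonal, and if its derivative normal to the diagonal is injective. The cokernel $\nu_F$ of this derivative is a reduction of the stable normal bundle of $M$ to rank $n-m$. When $2n\ge3m+1$, the existence of an equivariant map to $S^{n-1}$ implies that of an isovariant map [HH].

A triple of distinct points is *collinear* for $F$ if $F(a_1,a_2)$, $F(a_2,a_3)$ and $F(a_3,a_1)$ are positive multiples of one another. If $3m=2n-2$, a generic $F$ has finitely many unordered collinear triples. Let $Z(F)\in\mathbf Z/2$ be their number. For connected nonorientable $M$, the cobordism group in the main theorem of [Mu] is $\mathbf Z/2$, and that theorem gives the following.

**Theorem 6** [Mu]. *Let $M^m$ be closed, connected and nonorientable, with $3m=2n-2$ and $3n\ge4m+5$. If $Z(F)=0$, then $F$ is homotopic through isovariant maps to $f(a)-f(b)$ for some embedding $f$.*

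### 2.3. Spinor bundles

Write $\Delta(V)$ for the spinor bundle of a spin bundle of odd rank. It is quaternionic in rank $8l-3$ and real in rank $8l-1$. Its Chern character is its complex dimension times
$$\theta(V)=\prod\cosh(x_i/2),$$
where $\pm x_i$ are the formal roots of $V$. The class $\theta$ is stable and multiplicative.

In rank $8l$ there are real half-spinor bundles $\Delta_\pm$ and a $KO$ Thom class $U$. These satisfy $U^2=(\Delta_+-\Delta_-)U$ and $\psi^2U=(\Delta_++\Delta_-)U$. The universal example is torsion free, so
$$\lambda^2U=-\Delta_-U. \tag{1}$$

For $k=q-1$, the groups $\pi_i(O/O_k)$ with $i=k,k+1,k+2,k+3$ are $\mathbf Z/2,\ 0,\ \mathbf Z/2,\ \mathbf Z/2$.

**Lemma 7.** *For $k=q-1$ and $i=k+2,k+3$, the composite*
$$\pi_i(O/O_k)\to\pi_{i-1}(\mathrm{Spin}_k)\xrightarrow{\ \Delta\ }\pi_{i-1}(O)=\mathbf Z/2$$
*is an isomorphism.*

*Proof.* Let $\alpha\in\pi_{q-1}(\mathrm{Spin}_q)$ classify $TS^q$. It is stably trivial, it projects with degree $2$ to $S^{q-1}$, and $\Delta_+$ sends it to a generator of $\pi_{q-1}(O)$. So $\alpha\eta$ and $\alpha\eta^2$ lift to $\mathrm{Spin}_k$, come from $O/O_k$, and have nonzero image under $\Delta$. ∎

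## 3. An embedding of $P^{q+3}$

Let $\gamma$ be the tautological bundle over $\mathbf{HP}^j$ and $A$ its adjoint bundle, of rank $3$. Put $z=\gamma-2$, so that $K(\mathbf{HP}^j)=\mathbf Z[z]/z^{j+1}$. Since $j$ is even, quaternionic classes have even coefficient of $z^j$.

Let $\pi:C=\mathbf{CP}^{2j+1}\to\mathbf{HP}^j$ be the projection, and let $L$ be the real plane bundle underlying $\mathcal O(2)$. Then
$$C=S(A),\qquad \pi^*A=L\oplus1,\qquad TC=\pi^*T\mathbf{HP}^j\oplus L,\qquad S(L)=P^{q+3}.$$

**Proposition 8.** *There is a spin bundle $E$ of rank $q-3$ over $\mathbf{HP}^j$ with*
$$\Delta(E)=2^{2j-2}(1+z/4)^{-j-1}(1+z/2)^{-1}, \tag{2}$$
*such that $P^{q+3}$ embeds in $\mathbf R^{2q+1}$ with normal bundle the pullback of $E\oplus1$.*

The proof takes three lemmas. The first is due to James [Ja]; we include an argument.

**Lemma 9.** *$C$ embeds in $\mathbf R^{2q+1}$.*

*Proof.* Regard $\mathbf H^{j+1}$ as the space of polynomials $p$ of degree at most $j$ in a real variable. Put
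$$\Phi(p)=\bigl(p\,i\,\bar p,\ \mathrm{Re}(p'\,i\,\bar p)\bigr).$$
The first entry is imaginary of degree at most $2j$, and the second has degree at most $2j-2$. So $\Phi$ takes values in $\mathbf R^{8j+2}$. It is homogeneous, and nonzero for $p\ne0$.

If $\Phi(\tilde p)=\Phi(p)$, the first entry shows that $\tilde p=pe^{i\phi}$ on some interval, for a real function $\phi$. The second entry then gives $\phi'|p|^2=0$, so $\phi$ is constant. The same computation applies to tangent vectors. Thus $\Phi/|\Phi|$ embeds $C$ in $S^{8j+1}$. ∎

**Lemma 10.** *The stable bundle $-(j+1)\gamma-A$ over $\mathbf{HP}^j$ has a representative $E$ of rank $q-3$, and $E$ satisfies (2).*

*Proof.* A reduction exists over $\mathbf{HP}^{j-1}$. The only obstruction to extending it lies in $\pi_{q-1}(O/O_{q-3})\cong\mathbf Z/8$.

Let $W$ be any stable spin bundle with such a reduction off a $q$-cell. Extend the spinor bundle of the reduction over the cell as a stable quaternionic bundle, and subtract $2^{2j-2}\theta(W)$ from its Chern character. The difference is a rational number. It is well defined modulo $\mathrm{ch}\,\widetilde{KSp}(S^q)=2\mathbf Z$, and it defines a homomorphism $\pi_{q-1}(O/O_{q-3})\to\mathbf Q/2\mathbf Z$. On $\mathbf{HP}^j$ its value is $-2^{2j-2}\theta_j(W)$, where $\theta_j$ is the coefficient of $z^j$.

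We have $\theta(\gamma)=1+z/4$ and $\theta(A)=1+z/2$. For $W=j\gamma$ the value is $-1/4$, which has order $8$. So the homomorphism is injective. For our bundle,
$$\theta_j=4^{-j}\sum_{i=0}^j2^i\binom{2j-i}{j}=1 .$$
Since $2^{2j-2}$ is even, the obstruction vanishes. Formula (2) follows by taking Chern characters. ∎

**Lemma 11.** *The normal bundle $\nu$ of $C$ in $\mathbf R^{2q+1}$ is isomorphic to $\pi^*E\oplus L$.*

*Proof.* Stably $T\mathbf{HP}^j=(j+1)\gamma-A$, so the two bundles are stably isomorphic. Both have rank $q-1$. The cells of $C$ have even dimensions at most $q+2$, and $\pi_q(O/O_{q-1})=0$. Hence the bundles differ only on the top cell, by an element of $\pi_{q+2}(O/O_{q-1})$.

For a real bundle $V$ on the spin manifold $C$, write $\mathrm{ind}(V)\in KO_{q+2}=\mathbf Z/2$ for its pushforward to a point. By Lemma 7, it suffices to show that both spinor bundles have index zero.

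Let $c$ be the collapse map from $S^{2q+2}$ to the Thom space of $\nu\oplus1$. Then $c^*(VU)=\mathrm{ind}(V)$. The manifold $C$ bounds the spin manifold $D(A)$, so $c^*U=0$. By (1),
$$\mathrm{ind}\,\Delta(\nu)=-\lambda^2c^*U=0 .$$

The bundle $\Delta(\pi^*E\oplus L)$ is the real bundle underlying $\pi^*\Delta(E)\otimes\mathcal O(1)$. The square root of the canonical bundle of $C$ is $\mathcal O(-j-1)$. So the index is the parity of the holomorphic Euler characteristic of $\pi^*\Delta(E)(-j)$. Now $\pi^*z=\mathcal O(1)+\mathcal O(-1)-2$, and $\mathcal O(i)$ has Euler characteristic zero for $-2j-1\le i\le-1$. Therefore only the coefficient of $z^j$ in $\Delta(E)$ contributes, and it is even. ∎

*Proof of Proposition 8.* By Lemma 11, the circle bundle $S(L)=P^{q+3}$ lies in a tubular neighborhood of $C$. Its normal bundle is the sum of $E$ and the radial line. ∎

## 4. The primary obstruction for $P^{q+4}$

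For $f\in H^*(BD)$ we write $[f]$ for the product of $f$ with the Thom class. Since $8\mid q$, the multiples of $q$ in the definition of $T_{m,n}$ do not affect the Stiefel–Whitney classes used below.

We apply Lemma 5 to the embedding of Proposition 8. For $n=2q+2$ or $2q+3$, the bundle $\nu\otimes\xi$ has rank $n-q-4\in\{q-2,q-1\}$ and total Stiefel–Whitney class $(1+t)^n$. Its top class is zero. Thus $\chi(\nu\otimes\xi)$ and $\chi_{q+4,n}$ have zero mod $2$ Hurewicz image.

### 4.1. Dimension $2q+2$

**Proposition 12.** $\chi_{q+4,2q+2}\ne0$.

*Proof.* The bundle defining $T=T_{q+4,2q+2}$ has
$$w_1=0,\quad w_2=w+x^2,\quad w_3=(x+y)w,\quad w_4=w^2+y^2w+x^4+y^4 .$$
The Cartan formula gives
$$\begin{aligned}Sq^4Sq^2[1]&=[x^2w^2+y^4w],& Sq^5[x]&=[x^2w^2+x^6],\\ Sq^1[x^5]&=[x^6],& Sq^2Sq^1[y^3]&=[y^4w].\end{aligned}$$
So the sum of these four expressions is a relation in $H^6(T)$. Evaluate it in the mapping cone of $\chi_{q+4,2q+2}\in\pi_5(T)$, where classes of degree at most $5$ extend uniquely. The value is a multiple $R\in\mathbf Z/2$ of the new cell. It suffices to show that $R=1$.

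By Lemma 5 we may compute $R$ on $\chi((E\oplus1)\otimes\xi)$, which lies in $\pi_5$ of the Thom spectrum of $(q-2)\xi$. There $Sq^4(tU)=t^5U$, so the relation becomes $Sq^4Sq^2U=0$. Also $Sq^2U=Sq^1(tU)$.

Now cut by $\xi$, and put $V=E\oplus2$. We find that $R$ is the value of the relation $Sq^4Sq^1U'=0$ on
$$\beta=\chi(V\otimes\xi)\in\pi_4(T'),$$
where $T'$ is the Thom spectrum of $(q-1)\xi$ and $U'$ is its Thom class.

Through degree $5$, $H^*(T')$ is generated by $U'$, and $Sq^4Sq^1U'=0$ is its only relation in degree $5$. So if $R=0$, then $\beta$ has Adams filtration at least $2$. The module $H^*(T')$ is free over the exterior algebra on $Sq^1$. By Adams's vanishing line [Ad], it has no Ext in stem $4$ and filtration at least $4$. Since $\pi_4(T')$ is a finite $2$-group, we would have $4\beta=0$.

We contradict this using $KO$. The bundle $(V\oplus1)\otimes\xi$ over $P^{q+3}$ is spin of rank $q$. Its half-spinor bundles are $\Delta(V)$ and $\Delta(V)\otimes\xi$. Restrict its Thom class to the Thom space of the summand $\xi$, which is $P^{q+4}$. The result is the image of $\beta$ in $KO$-theory, and it equals
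$$\pm\Delta(V)\cdot(1-\xi)\in\widetilde{KO}(P^{q+4})\cong\mathbf Z/2^{2j+3}.$$

Here $\Delta(V)$ is the real bundle underlying $\Delta(E)$. The class $z$ pulls back to the complexification of $2(\xi-1)$, which acts on $1-\xi$ as $-4$. Substitute $z=-4$ in the polynomial of degree $j$ given by (2). This shows that $\Delta(V)$ acts as $2^{2j-1}S$, where
$$S=\sum_{i=0}^j2^i\binom{2j+1-i}{j+1}\equiv\binom{2j+1}{j+1}+2\binom{2j}{j+1}\equiv2\pmod4 .$$
The last step uses that $j\ge2$ is a power of $2$. So the image of $\beta$ has order $8$, and $R=1$. ∎

### 4.2. Dimension $2q+3$

Now let $T=T_{q+4,2q+3}$. Its bundle has
$$w_1=x,\quad w_2=w+x^2,\quad w_3=x^3+yw,\quad w_4=w^2+(x^2+y^2)w+x^4+y^4 .$$
Since $w_1\ne0$, the homotopy groups of $T$ are finite $2$-groups.

**Lemma 13.** *The kernel of the mod $2$ Hurewicz map on $\pi_4(T)$ has order at most $2$. Some $\beta\in\pi_2(T)$ pairs nontrivially with $[w]$.*

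*Proof.* Through degree $5$, the module $H^*(T)$ is minimally generated by $[1],[y],[w],[y^3],[x^4]$. The admissible operations on these generators are as follows.

| Degree | Values |
|---|---|
| 1, 2 | $Sq^1[1]=[x]$, $\ Sq^2[1]=[w+x^2]$, $\ Sq^1[y]=[y^2]$ |
| 3 | $Sq^3[1]=[x^3+yw]$, $\ Sq^2Sq^1[1]=[xw]$, $\ Sq^2[y]=Sq^1[w]=[yw]$ |
| 4 | $Sq^4[1]=[w_4]$, $\ Sq^3Sq^1[1]=[x^2w]$, $\ Sq^2Sq^1[y]=[y^4+y^2w]$, $\ Sq^1[y^3]=[y^4]$, $\ Sq^3[y]=Sq^2[w]=0$ |
| 5 | $Sq^5[1]=[x^5+xw^2+y^3w]$, $\ Sq^4Sq^1[1]=[x^3w+xw^2]$, $\ Sq^4[y]=[y^5+yw^2]$, $\ Sq^3Sq^1[y]=Sq^2Sq^1[w]=[y^3w]$, $\ Sq^3[w]=0$, $\ Sq^2[y^3]=[y^5+y^3w]$, $\ Sq^1[x^4]=[x^5]$ |

So through degree $5$ all relations follow from
$$R_3=Sq^1[w]+Sq^2[y],\qquad R_4=Sq^2[w].$$
The first relation among these is $Sq^3R_3+Sq^2R_4=0$, and it is the only one in degree $6$. Applying $Sq^1$ to it gives the nonzero expression $Sq^3R_4$. Hence the next stage of a minimal resolution begins in degree at least $8$.

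The Adams $E_2$-term in stem $4$ therefore has one class in filtration $0$, one in filtration $2$, and no others. Stem $1$ has nothing in filtration at least $2$, so the class dual to $[w]$ survives. ∎

**Proposition 14.** $\chi_{q+4,2q+3}=0$.

*Proof.* Cutting by $\rho$ sends $\beta$ to the bottom class of $T_{q+3,2q+3}$. The bundle defining this spectrum is $\tau$ plus a spin bundle. So its homotopy maps to $\mathrm{Pin}^-$ cobordism, where $\eta^2\ne0$. Thus $\beta\eta^2$ is nonzero after cutting by $\rho$.

By Lemma 13, $\beta\eta^2$ generates the Hurewicz kernel in $\pi_4(T)$. Cutting by $\rho$ is therefore injective on that kernel. The class $\chi_{q+4,2q+3}$ lies in the kernel, and cutting it gives $\chi_{q+3,2q+3}$. This is zero by Proposition 8. ∎

## 5. Proof of Theorem 3

Proposition 8 gives $e(q+3)\le2q+1$. By Theorems 1 and 2, there is no equivariant map to $S^{2q-1}$ for $P^{q+1}$, and hence none for $P^{q+3}$. Proposition 12 gives the lower bound for $P^{q+4}$. Both lower bounds apply to topological embeddings.

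By Proposition 14, $P^{q+4}$ has an equivariant map to $S^{2q+2}$. If $q\ge16$, Theorem 1 gives an embedding in $\mathbf R^{2q+3}$.

It remains to embed $M=P^{12}$ in $\mathbf R^{19}$. By Section 2.2 there is an isovariant map $F:M\times M\to\mathbf R^{19}$, and Theorem 6 applies in these dimensions. So it suffices to prove the following.

**Proposition 15.** *Every isovariant map $F:P^{12}\times P^{12}\to\mathbf R^{19}$ has $Z(F)=0$.*

### 5.1. A normal field

**Lemma 16.** *The bundle $\nu=\nu_F$ has a nowhere zero section.*

*Proof.* The space $P^{12}$ immerses in $\mathbf R^{18}$ [La]. So its stable normal bundle has a rank $7$ reduction $\nu_0$ which reduces further to rank $6$. We compare $\nu$ with $\nu_0$ cell by cell.

Both $\nu\oplus\xi$ and $\nu_0\oplus\xi$ are spin of rank $8$. For each, Clifford multiplication gives $\Delta_-=\Delta_+\otimes\xi$, so the $KO$ Euler class is $(1-\xi)\Delta_+$. This class vanishes for $\nu_0$.

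It also vanishes for $\nu$. Indeed, $F$ vanishes cleanly on the diagonal with cokernel $\nu$. So the pushforward of this Euler class along the diagonal is the Euler class of $\mathbf R^{19}\oplus\mathrm{pr}_2^*\xi$, which is zero. Pushing forward along $\mathrm{pr}_1$ recovers the original class. The required orientation exists because $19+\xi-TM=20-12\xi$ is spin.

Write $\Delta_+=8+c(\xi-1)$. In $\widetilde{KO}(P^{12})=\mathbf Z/128$ we get $8-2c=0$. Since $\widetilde{KO}(P^{10})=\mathbf Z/64$, both bundles have $\Delta_+=4+4\xi$ over $P^{10}$.

It follows that the reductions agree over $P^{10}$. A first difference could occur only on a cell of dimension $7$, $9$ or $10$.

- A difference on the $9$-cell or the $10$-cell changes $\Delta_+$ by the nonzero top class of $\widetilde{KO}(P^9)$ or $\widetilde{KO}(P^{10})$, by Lemma 7.
- Suppose they differ on the $7$-cell. Since $\pi_6(SO_7)=0$, the bundles are isomorphic over $P^7$. This isomorphism differs from the given stable one by an odd element of $\pi_7(O)$. The $8$-cell is attached with degree $2$, and a generator of $\pi_7(SO_7)=\mathbf Z$ stabilizes to twice a generator. So over $P^8$ the bundles differ by an odd element of $\pi_7(SO_7)$. The spin representation sends this to an odd element of $\pi_7(O)$, which changes $\Delta_+$ in $\widetilde{KO}(P^8)$.

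On the $11$-cell the reductions differ by some $d\in\pi_{11}(O/O_7)\cong\pi_{10}(SO_7)\cong\mathbf Z/8$. The group $O_7=SO_7\times\{\pm1\}$ acts trivially here. Since both reductions extend over the $12$-cell, $2d=0$.

The group $\pi_{11}(O/O_6)$ is an extension of $\mathbf Z/8$ by $\pi_{11}(S^6)=\mathbf Z$. It maps onto $\pi_{10}(SO_6)\cong\mathbf Z/120\oplus\mathbf Z/2$, so it is not cyclic. It therefore has a unique element of order $2$, and this element maps to the element of order $2$ in $\mathbf Z/8$. Thus $d$ lifts to an element $d'$ with $2d'=0$ which is fixed by the monodromy.

Alter the rank $6$ reduction of $\nu_0$ by $d'$ on the $11$-cell. It still extends over the $12$-cell, and it now agrees with $\nu$ over $P^{11}$. The remaining difference lies in the finite group $\pi_{12}(O/O_7)$. It maps to zero in $\pi_{11}(S^6)$, so it also lifts to $O/O_6$. Hence $\nu$ reduces to rank $6$. ∎

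### 5.2. A single collinear triple

Let $f:X^{12}\to\mathbf R^{18}$ be a generic immersion. Let $h:X\times X\to\mathbf R$ be antisymmetric, zero near the diagonal, and nonzero on the double point pairs of $f$. Say that $a$ is *over* $b$ if $f(a)=f(b)$ and $h(a,b)>0$. The map
$$F_X(a,b)=(f(a)-f(b),\,h(a,b))$$
is isovariant. The three differences of values of $f$ sum to zero. So the collinear triples of $F_X$ are exactly the triple points of $f$ whose sheets are cyclically ordered by $h$, and they are transverse.

Take $X_1=S^6\times S^6\subset\mathbf R^{18}$, with tubular neighborhood $X_1\times\mathbf R^6$. Choose arcs $I,I'\subset S^6$ with endpoints $p_\pm,p'_\pm$. In the tubular neighborhood put
$$X_2=\partial(S^6\times I\times D^6),\qquad X_3=\partial(I'\times S^6\times2D^6),$$
with corners rounded and in general position. Each is a copy of $S^6\times S^6$ with trivial normal bundle. Choose $h$ as follows.

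- $X_1$ is over $X_2$ along $S^6\times p_+$, and under it along $S^6\times p_-$.
- $X_1$ is over $X_3$ along $p'_+\times S^6$, and under it along $p'_-\times S^6$.
- $X_2$ is over $X_3$ along all of their intersection.

Of the four triple points, only $(p'_-,p_+)$ is cyclically ordered. Join the three pieces by thin tubes to obtain $X=X_1\#X_2\#X_3$. Then $F_X$ has exactly one collinear triple.

Let $W_+\subset X\times X$ be the set of pairs with $a$ over $b$. Both projections of $W_+$ represent, mod $2$, the sum of the two factor spheres of $X_1$ and one factor sphere from each of $X_2$ and $X_3$. The intersection $X_2\cap X_3$ contributes nothing, because $X_2$ and $X_3$ bound. Let $\tilde u\in H^6(X;\mathbf Z)$ be dual to this sum, and let $u$ be its reduction. Then
$$\tilde u^2[X]=\pm2. \tag{3}$$

Now choose a normal field $\mathbf n$ for $F$, by Lemma 16. After a homotopy and a rotation, there is a ball in $M$ on which $F(a,b)=J(a)-J(b)$, with $J$ a linear embedding in $\mathbf R^{18}$, and on which $\mathbf n$ points vertically down. Choose a generic point $o$ of the ball. Form the connected sum there with a very small copy of $f(X)$, and put $M'=M\#X$.

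Let $\kappa:M'\to M$ be the collapse map. Let $J\kappa+\epsilon$ be the resulting immersion near $o$, where $\epsilon$ is small and has small support. Extend $h$ by zero and make it small. Define
$$F'(a,b)=F(\kappa a,\kappa b)+(\epsilon(a)-\epsilon(b),\,h(a,b)).$$
This map is isovariant, and $\mathbf n$ extends over $X$ as the downward field.

Inside the ball, $F'$ has one collinear triple. Away from the inserted piece it has the same collinear triples as $F$. If the piece is small enough there are no others. Otherwise they would converge either to a collinear triple of $F$ containing $o$, which genericity excludes, or to a configuration in which exactly two points coincide. In the latter case two of the three vectors would be opposite. Thus
$$Z(F')=Z(F)+1. \tag{4}$$

### 5.3. The complement of an embedding

*Proof of Proposition 15.* Suppose $Z(F)=1$. By (4) and Theorem 6, $F'$ is homotopic to the isovariant map of an embedding $M'\subset S^{19}$. Transport $\mathbf n$ along the homotopy.

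Let $Y$ be the complement of an open tubular neighborhood, let $N=\partial Y$, and let $s:M'\to N\subset Y$ be the section given by $\mathbf n$. The module $H^*(N)$ is free over $H^*(M')$ on $1$ and $U$. Here $U$ is pulled back from the Thom class of $\mathbf n^\perp$, so that
$$s^*U=0,\qquad Sq\,U=(1+t)^3U .$$

By Mayer–Vietoris, $H^i(N)=H^i(Y)\oplus H^i(M')$ for $0<i<18$, with any constant coefficients. So for $v\in H^{i-6}(M')$ there is a unique class $c(v)\in H^i(Y)$ restricting to $vU+s^*c(v)$. It is the linking class of a cycle dual to $v$.

Consequently $s^*c(v)$ can be read off from $F'$ and $\mathbf n$. Perturb $F'$ near the diagonal in the direction $\mathbf n$, so that it is nowhere zero, and let $W$ be the preimage of the upward ray. Then $s^*c(v)$ is dual to $\mathrm{pr}_{1*}([W]\cap\mathrm{pr}_2^*v)$. Since $o$ is generic, $W$ is the union of $W_+$ and a cycle in $(M\setminus o)\times(M\setminus o)$. Hence, for some $\varepsilon\in\mathbf Z/2$,
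$$s^*c(1)=u+\varepsilon t^6,\qquad s^*c(u)=u^2=0. \tag{5}$$

Put $c=c(1)$. In $N$ we have $c^2=\varepsilon t^{12}$, which lies in both summands. So $\varepsilon=0$ and $c^2=0$. Computing in $N$ also gives
$$Sq^4c=0,\qquad Sq^2Sq^1c=0,\qquad Sq^4Sq^1c=c(t^5),\qquad Sq^4Sq^2c=c(t^6).$$
Positive Steenrod operations vanish on $u$. It follows that $s^*c(t^6)=0$, and that $s^*$ is zero on $H^{11}(Y)$, which is spanned by $c(t^5)$.

Let $\mathcal P$ denote the Pontryagin square. Since $c^2=0$, we have $\mathcal P(c)=2c(v)$ for some $v\in H^6(M')$. Over the punctured manifold $X_0$, the bundle $N$ is $X_0\times S^6$, and there $\mathcal P(c)=2\tilde uU$. So $v$ is $u$ plus a multiple of $t^6$. By (5), $s^*c(v)=0$.

Let $\iota\in H^6(\Omega S^7;\mathbf Z)$ be a generator, and write $\iota^2=2\iota_2$. Whitehead products vanish in a loop space, so some map $M'\to X\to\Omega S^7$ pulls $\iota$ back to $\tilde u$. By (3), it pulls $\iota_2$ back to the nonzero class mod $2$. Combining this map with $s$ gives
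$$g:M'\to K=Y\times\Omega S^7 .$$
Put $b=c+\iota\in H^6(K)$ and $k=c(v)+\iota_2+c\iota\in H^{12}(K)$. Then
$$g^*b=0,\qquad Sq^4b=Sq^2Sq^1b=0,\qquad g^*H^{11}(K)=0,$$
$$\mathcal P(b)=2k,\qquad g^*k\ne0. \tag{6}$$

Extend $b$ to a class $\tilde b$ on the mapping cone of $g$, and let $\delta$ be the coboundary map from $M'$. The groups $H^9(M')$ and $H^8(M')$ are spanned by $t^9$ and $t^8$. So $Sq^4\tilde b=\mu\,\delta t^9$ and $Sq^2Sq^1\tilde b=\mu'\delta t^8$ for some $\mu,\mu'$. The Adem relations give
$$Sq^6=Sq^2Sq^4+Sq^2Sq^1Sq^2Sq^1 .$$
Since $Sq^2t^9=0$ and $Sq^1t^8=0$, we obtain $\tilde b^2=Sq^6\tilde b=0$.

Therefore $\mathcal P(\tilde b)=2\tilde k$ for some mod $2$ class $\tilde k$ on the mapping cone. The restriction of $\tilde k$ to $K$ differs from $k$ by an element of $Sq^1H^{11}(K)$. Both that restriction and $Sq^1H^{11}(K)$ are killed by $g^*$. Hence $g^*k=0$, contradicting (6). ∎

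By Theorem 6, $P^{12}$ embeds in $\mathbf R^{19}$. This completes the proof of Theorem 3.
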